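\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{THEOREM}
\newtheorem{cor}{COROLLARY}
\theoremstyle{definition}
\newtheorem{definition}{DEFINITION}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Hh}{\mathfrak{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[BCS Critical Temperature]{The BCS Critical Temperature for Potentials with Scattering Length of Any Sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For potentials without bound states or zero-energy resonances, we show that the BCS critical temperature satisfies
$$
T_c=\mu\left(\frac8\pi\, e^{\gamma-2\left(1+\frac13+\dots+\frac1{2\ell+1}\right)}+o(1)\right)e^{-\frac\pi2\cot\delta(\sqrt\mu)}
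$$
as $\mu\to0$. Here $\delta$ is the largest phase shift, and the scattering length is negative in the $\ell$-th partial wave and positive in the lower ones. We assume $(1+|x|)^{2\ell}V\in L^1$, and radial symmetry if $\ell\geq2$. For $\ell=0$ this extends a theorem of Hainzl and Seiringer to the whole class $L^1\cap L^{3/2}$. For every radial $V\in L^{3/2}$ whose outermost part has a definite sign, we decide whether $T_c>0$ at low density and find $T_c$ up to a factor $1+o(1)$, allowing for vanishing and infinite scattering lengths. An example shows that the sign condition cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

In BCS theory \cite{bcs}, fermions with pair potential $2V$, chemical potential $\mu>0$ and temperature $T>0$ form a superfluid when the gap equation
$$
\Delta(p)=-\frac1{(2\pi)^{3/2}}\int_{\R^3}\hat V(p-q)\frac{\Delta(q)}{E(q)}\tanh\frac{E(q)}{2T}\,dq\,,
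$$
where $E(q)^2=(q^2-\mu)^2+|\Delta(q)|^2$, has a solution $\Delta\neq0$. By \cite{HHSS}, this happens exactly below the following temperature.

\begin{definition}
For real-valued $V\in L^{3/2}(\R^3)$, the \emph{critical temperature} is
$$
T_c=\inf\{T>0\,:\,K_{T,\mu}+V\geq0\}\,,\qquad K_{T,\mu}=\frac{p^2-\mu}{\tanh((p^2-\mu)/(2T))}\,.
$$
\end{definition}

No parity is imposed, so both singlet and triplet pairing are allowed. We study the low density limit $\mu\to0$ at fixed $V$. \emph{Throughout the paper, $V\in L^{3/2}(\R^3)$ is real-valued, does not vanish almost everywhere, and satisfies}
\begin{equation}\label{sub}
p^2+V\geq\eps\, p^2\quad\text{for some }\eps>0\,.
\end{equation}
This excludes bound states and zero-energy resonances, and is equivalent to the spectral hypothesis of Hainzl and Seiringer in \cite{HS}. They proved that
\begin{equation}\label{old}
T_c=\mu\left(\frac8\pi e^{\gamma-2}+o(1)\right)e^{\pi/(2\sqrt\mu\,a)}\,,
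\end{equation}
with $\gamma$ Euler's constant, if in addition $(1+|x|)V\in L^1\cap L^{3/2}$ and the scattering length $a$ is negative. Lauritsen \cite{Lau} obtained the corresponding formula for the energy gap, under stronger assumptions. We are not aware of rigorous low density asymptotics for $a\geq0$ or for more slowly decaying potentials. To treat these cases we work with the scattering data at the Fermi momentum $k=\sqrt\mu$.

Let $v=|V|^{1/2}$, $J=\sgn V$ and $\Hh=L^2(\{V\neq0\})$. Let $G_k$ be convolution with $\cos(k|x|)/(4\pi|x|)$, and put
$$
M_k=J+vG_kv\quad\text{on }\Hh\,.
$$
By the Hardy--Littlewood--Sobolev (HLS) inequality \cite[Thm.~4.3]{LL}, the kernel $v(x)v(y)/|x-y|$ is square integrable. Hence $M_k-J$ is compact, and $M_k\to M_0$ in norm as $k\to0$. Condition \eqref{sub} makes $M_0$ invertible (see Lemma~\ref{crit}). For $s>0$ define $\Gamma_s:\Hh\to L^2(\Sp)$ through its adjoint,
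$$
\Gamma_s^*u=\sqrt s\,v\,E_su\,,\qquad (E_su)(x)=\frac1{4\pi}\int_{\Sp}e^{is\omega\cdot x}u(\omega)\,d\omega\,.
$$
Then $S_s=\Gamma_s^*\Gamma_s$ has the kernel $v(x)v(y)\sin(s|x-y|)/(4\pi|x-y|)$, so $\Gamma_s$ is compact.

\begin{definition}
For small $k>0$, the \emph{reactance matrix} $\cR_k$ and the \emph{largest phase shift} $\delta(k)\in[0,\pi/2)$ are given by
$$
\cR_k=-\Gamma_kM_k^{-1}\Gamma_k^*\,,\qquad \tan\delta(k)=\max\spec\cR_k\,.
$$
For radial $V$, the eigenvalue of $\cR_k$ on the spherical harmonics of degree $\ell$ is written as $\tan\delta_\ell(k)$, with $|\delta_\ell|<\pi/2$.
\end{definition}

These are the usual phase shifts, because the scattering matrix $1-2i\Gamma_k(M_k+iS_k)^{-1}\Gamma_k^*$ equals $(1+i\cR_k)(1-i\cR_k)^{-1}$.

For a spherical harmonic $Y$ of degree $\ell$, let $P_Y(x)=|x|^\ell Y(x/|x|)/(2\ell+1)!!$. For a harmonic polynomial $Q$ with $vQ\in L^2$, let $\cA(Q)=\langle vQ,M_0^{-1}vQ\rangle$.

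\begin{definition}\label{defa}
The \emph{scattering lengths} $a_\ell$ are defined recursively. If $(1+|x|)^{2\ell}V\in L^1$ and $a_0,\dots,a_{\ell-1}>0$, then
$$
a_\ell=\min\cA(P_Y+Q)\,,
$$
where $Y$ runs over the normalized spherical harmonics of degree $\ell$, and $Q$ over the harmonic polynomials of degree less than $\ell$.
\end{definition}

By induction, $\cA$ is positive definite on these $Q$, so the minimum exists. The number $a=a_0=(4\pi)^{-1}\langle v,M_0^{-1}v\rangle$ is the scattering length of \cite{HS}. Our first result is the following.

\begin{thm}\label{main}
Let $\ell\geq0$, $(1+|x|)^{2\ell}V\in L^1(\R^3)$, $a_0,\dots,a_{\ell-1}>0$ and $a_\ell<0$. Then $T_c>0$ for small $\mu$, and
\begin{equation}\label{lead}
\lim_{\mu\to0}\frac{\delta(\sqrt\mu)}{\mu^{\ell+1/2}}=|a_\ell|\,,\qquad \lim_{\mu\to0}\mu^{\ell+1/2}\ln\frac\mu{T_c}=\frac\pi{2|a_\ell|}\,.
\end{equation}
If $\ell\leq1$, or if $V$ is radial, then
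\begin{equation}\label{eq:main}
\boxed{\ \lim_{\mu\to0}\left(\ln\frac\mu{T_c}-\frac\pi2\cot\delta(\sqrt\mu)\right)=\sum_{n=0}^\ell\frac2{2n+1}-\gamma-\ln\frac8\pi\ }
\end{equation}
\end{thm}

For $\ell=0$, this says that \eqref{old} holds for all $V\in L^1\cap L^{3/2}$ with $a<0$, once $1/(\sqrt\mu\,a)$ is replaced by $-\cot\delta$. The appendix shows that the constant is different for tails $-|x|^{-\alpha}$ with $2<\alpha<3$. We can also say when the replacement is unnecessary.

\begin{cor}\label{cor}
Let $V\in L^1(\R^3)$ and $a<0$. Then \eqref{old} holds if
\begin{equation}\label{tail}
\lim_{R\to\infty}R\int_{|x|>R}|V(x)|\,dx=0\,.
\end{equation}
If $V$ does not change sign outside some ball, \eqref{tail} is also necessary for \eqref{old}.
\end{cor}

This contains the theorem of \cite{HS}. In the borderline case $a=0$, the gas turns out to be superfluid as well.

\begin{thm}\label{zero}
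Let $(1+|x|)^2V\in L^1(\R^3)$ and $a=0$. Then there is a $c>0$ such that $\delta(\sqrt\mu)\geq c\mu^{3/2}$ and $T_c>0$ for small $\mu$, and
\begin{equation}\label{law}
\lim_{\mu\to0}\,\delta(\sqrt\mu)\ln\frac\mu{T_c}=\frac\pi2\,.
\end{equation}
\end{thm}

For radial potentials we need neither moment conditions nor assumptions on the scattering lengths. We say that $V$ has \emph{outer sign} $\sigma\in\{+1,-1\}$ if, for some $R>0$, the function $\sigma V$ is non-negative on $\{|x|>R\}$ and does not vanish almost everywhere there. Compact support is allowed. For radial $V$, the minimum in Definition~\ref{defa} is $\cA(P_Y)$, and we set $a_\ell=\cA(P_Y)$ regardless of the signs of the lower scattering lengths. If $(1+|x|)^{2\ell}V\notin L^1$ and $V$ has outer sign $\sigma$, we set $a_\ell=\sigma\cdot\infty$.

Let $\psi=\psi_\ell(|x|)Y(x/|x|)$ be the standing wave solving $\psi=j_\ell(k|x|)Y-G_kV\psi$, with $j_\ell$ the spherical Bessel function. Equivalently, $V\psi=vM_k^{-1}vj_\ell(k|x|)Y$. If $\delta_\ell(k)\neq0$, put
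$$
h_\ell(t)=\frac{\int_0^\infty j_\ell(tkr)V(r)\psi_\ell(r)\,r^2dr}{\int_0^\infty j_\ell(kr)V(r)\psi_\ell(r)\,r^2dr}\,,\qquad 0<t\leq1\,.
$$

\begin{thm}\label{rad}
Let $V$ be radial and have an outer sign. If $a_\ell>0$ for all $\ell$, then $T_c=0$ for all small $\mu$. If $a_\ell\leq0$ for some $\ell$, then $T_c>0$ and $\delta(\sqrt\mu)>0$ for all small $\mu$, and \eqref{law} holds. More precisely, as $\mu\to0$,
\begin{equation}\label{eq:rad}
\ln\frac\mu{T_c}=\min_{\ell:\,\delta_\ell\geq\delta/2}\left[\frac\pi2\cot\delta_\ell+2\int_0^1\frac{1-h_\ell(t)^2}{1-t^2}\,t^2dt\right]+2-\gamma-\ln\frac8\pi+o(1)\,,
\end{equation}
with all scattering data taken at $k=\sqrt\mu$.
\end{thm}

It is natural to ask whether the phase shift governs $T_c$ in this way for every potential. The answer is no: without an outer sign, both the criterion for $T_c=0$ and the law \eqref{law} can fail.

\begin{thm}\label{counter}
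There is a bounded, compactly supported, radial $V$ satisfying \eqref{sub}, with $a_\ell>0$ for all $\ell$, and a sequence $\mu_n\to0$ along which $T_c>0$ and $\delta(\sqrt\mu)\ln(\mu/T_c)\to0$.
\end{thm}

A formula valid for all $V$ is obtained by correcting $\cR_k$ for the states in the Fermi sea. Let
\begin{equation}\label{defW}
W_k=\frac4\pi\int_0^1\frac{S_{tk}-S_k}{1-t^2}\,t\,dt\,,\qquad \cB_k=-\Gamma_k(M_k+W_k)^{-1}\Gamma_k^*\,,
\end{equation}
and $\kappa=\kappa(k)=\max\spec\cB_k\geq0$. By Lemma~\ref{hol} below, these are well defined for small $k$, and $\kappa\to0$ as $k\to0$.

\begin{thm}\label{exact}
For small $\mu$, $T_c>0$ if and only if $\kappa=\kappa(\sqrt\mu)>0$. In that case
$$
T_c=\frac{2e^\gamma}\pi\,\mu\,e^{-\pi/(2\kappa)}\left(1+O\big(e^{-1/(3\kappa)}\big)\right).
$$
\end{thm}

All the other results are derived from this one. For non-radial $V$ we evaluate $\kappa$ only in the cases covered by Theorems~\ref{main} and~\ref{zero}. In particular, we give no explicit prefactor for non-radial $V$ when $\ell\geq2$ or $a=0$.

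The use of the reactance matrix and the approximation $e^{-(\pi/2)\cot\delta}$ go back to Emery and Sessler \cite{ES}; see \cite{KKC,PB} for later work at low density. Higher partial waves have been treated in the physics literature for separable model interactions, e.g.\ in \cite{IS}, and the $p$-wave factor $e^{-8/3}$ is familiar from such models. The reduction to an operator on the Fermi sphere comes from the weak coupling analysis in \cite{FHNS,HS2}. The use of the Tomas--Stein theorem to go beyond $V\in L^1$ in that analysis is due to Cuenin and Merz \cite{CM}.

\section{Proofs}

Unless stated otherwise, limits refer to $k\to0$, and the constants $c,C>0$ may depend on $V$ but not on $k$. We write $j_\ell(z)=z^\ell\chi_\ell(z)/(2\ell+1)!!$. By Poisson's integral, $\chi_\ell(z)$ is the mean of $\cos(z\xi)$ over $\xi\in[-1,1]$ with weight $(1-\xi^2)^\ell$. Hence $|\chi_\ell|\leq1$ and
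\begin{equation}\label{chi}
0\leq1-\chi_\ell(z)\leq\frac{z^2}{4\ell+6}\,,\qquad 1-\chi_\ell(z)^2\geq c_\ell\min\{1,z^2\}\,,
\end{equation}
and the upper bound is asymptotically exact as $z\to0$. For $Y$ of degree $\ell$,
\begin{equation}\label{EY}
E_sY=i^\ell j_\ell(s|x|)Y(x/|x|)=(is)^\ell\chi_\ell(s|x|)P_Y\,.
\end{equation}
If $u\in L^2(\Sp)$ has no components of degree less than $n$, Taylor's formula gives
\begin{equation}\label{taylor}
|E_su(x)|\leq C_n\min\{1,s|x|\}^n\,\|u\|\,.
\end{equation}

\subsection{Reduction to the Fermi sphere}

\begin{lem}\label{hol}
For all $k,t>0$ we have $\|S_{tk}-S_k\|\leq C\|V\|_{3/2}|1-t|^{1/3}$, with a universal $C$. Moreover, $\|S_k\|\to0$ and $\|W_k\|\to0$, and for $g\in\Hh$
\begin{align}
\|W_kg\|&\leq C\|g\|^{1/10}\sup_{0<t\leq1}\big(t\|S_{tk}g\|\big)^{9/10}\,,\label{W1}\\
|\langle g,W_kg\rangle|&\leq C\|g\|^{1/5}\sup_{0<t\leq1}\|\Gamma_{tk}g\|^{9/5}\,.\label{W2}
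\end{align}
\end{lem}

\begin{proof}
Since $v\in L^3$, it suffices for the first claim to bound convolution with $(\sin tk|x|-\sin k|x|)/|x|$ from $L^{6/5}$ to $L^6$. By scaling we may take $k=1$. By HLS the norm is bounded uniformly in $t$, so we may assume $1/2\leq t\leq2$. The Tomas--Stein theorem \cite[Ch.~IX]{St} states that convolution with $\sin|x|/|x|$ is bounded from $L^{4/3}(\R^3)$ to $L^4(\R^3)$. Our operator is thus uniformly bounded between these spaces. From $L^1$ to $L^\infty$ its norm is at most $|1-t|$. Riesz--Thorin interpolation gives the claim.

By dominated convergence, $S_k\to0$ in Hilbert--Schmidt norm, and then $\|W_k\|\to0$. To obtain \eqref{W1}, bound $t\|(S_{tk}-S_k)g\|$ both by $2\sup_tt\|S_{tk}g\|$ and by $C(1-t)^{1/3}\|g\|$. Insert the geometric mean of these bounds, with weights $9/10$ and $1/10$, into \eqref{defW}. The proof of \eqref{W2} is the same.
\end{proof}

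For compact self-adjoint $X$ of small norm, put
$$
\lambda(X)=\max\spec\big(-\Gamma_k(M_0+X)^{-1}\Gamma_k^*\big)\geq0\,.
$$

\begin{lem}\label{crit}
There is an $\eps_0>0$ such that $M_0+X$ has a uniformly bounded inverse for $\|X\|\leq\eps_0$. If $J+vK_{T,\mu}^{-1}v=M_0+X+mS_k$ with such an $X$ and $m>0$, then $K_{T,\mu}+V\geq0$ if and only if $m\lambda(X)\leq1$.
\end{lem}

\begin{proof}
If $V\geq0$, then $M_0\geq1$ and $\lambda(X)=0$, and the claim is clear. Otherwise, split $\Hh=\Hh_+\oplus\Hh_-$ according to the sign of $V=V_+-V_-$. For $N=J+B$ with $B\geq-1/2$ compact, let
$$
D(N)=N_{--}-N_{-+}N_{++}^{-1}N_{+-}\,,\qquad d(N)=\max\spec D(N)\,.
$$
Then $N$ is invertible if and only if $D(N)$ is. Since $\langle g_-,D(N)g_-\rangle=\min_{g_+}\langle g,Ng\rangle$, where $g=g_++g_-$, the continuous function $d$ is non-decreasing in $N$.

For $H=K_{T,\mu}$, or $H=p^2+e$ with $e>0$, the resolvent identity gives
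$$
D(J+vH^{-1}v)=-1+V_-^{1/2}(H+V_+)^{-1}V_-^{1/2}\,.
$$
Hence $K_{T,\mu}+V\geq0$ if and only if $d(J+vK_{T,\mu}^{-1}v)\leq0$. By \eqref{sub} and Sobolev's inequality, $p^2+V_+\geq(1+c)V_-$. Letting $e\to0$, we find $d(M_0)<0$. Thus $M_0$ is invertible, and $d(M_0+X)<0$ for small $X$.

The operator $N_m=M_0+X+m\Gamma_k^*\Gamma_k$ fails to be invertible exactly when $1/m$ is an eigenvalue of $-\Gamma_k(M_0+X)^{-1}\Gamma_k^*$. These $m>0$ form a discrete set, which is empty if $\lambda(X)=0$ and has least element $1/\lambda(X)$ otherwise. On this set $d(N_m)\geq0$, and off it $d(N_m)\neq0$. By continuity and monotonicity, $d(N_m)$ has the sign of $m\lambda(X)-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
By the spectral theorem, $vF(p^2)v=\pi^{-1}\int_0^\infty F(e)S_{\sqrt e}\,de$. Also, $vG_kv$ is the norm limit of $v\re(p^2-\mu-i\eps)^{-1}v$ as $\eps\to0$. With $\tau=T/\mu\leq1$, the H\"older continuity in Lemma~\ref{hol} therefore gives
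$$
vK_{T,\mu}^{-1}v-vG_kv=\frac1\pi\,\mathrm{p.v.}\!\int_{-1}^\infty\frac{\tanh(\xi/(2\tau))-1}{\xi}\,S_{k\sqrt{1+\xi}}\,d\xi\,.
$$
Write $S_{k\sqrt{1+\xi}}=S_k+(S_{k\sqrt{1+\xi}}-S_k)$. For the first part we use the classical formula $\int_0^Ly^{-1}\tanh y\,dy=\ln(4e^\gamma L/\pi)+O(e^{-2L})$. In the second part we replace $\tanh(\xi/(2\tau))$ by $\sgn\xi$. This produces $W_k$, with an error of norm at most $C\int_\R e^{-|\xi|/\tau}|\xi|^{-2/3}d\xi$. Thus
$$
J+vK_{T,\mu}^{-1}v=M_k+W_k+Z_\tau+m(\tau)S_k\,,\qquad m(\tau)=\frac2\pi\ln\frac{2e^\gamma}{\pi\tau}\,,
$$
with $\|Z_\tau\|\leq C\tau^{1/3}$.

Fix $\tau_0<1$ such that $\|Z_\tau\|\leq\eps_0/2$ for $\tau\leq\tau_0$. For these $\tau$ and small $k$, Lemma~\ref{crit} applies with $X=M_k-M_0+W_k+Z_\tau$. We have $\kappa\leq C\|S_k\|\to0$ and, for small $k$,
$$
m(\tau)\,|\lambda(X)-\kappa|\leq C\|S_k\|\,m(\tau)\tau^{1/3}\leq\tau^{1/4}\,.
$$
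So $K_{T,\mu}+V\geq0$ holds if $m(\tau)\kappa\leq1-\tau^{1/4}$, and fails if $m(\tau)\kappa>1+\tau^{1/4}$.

If $\kappa=0$, it follows that $T_c=0$. Let $\kappa>0$. Since $K_{T,\mu}$ increases with $T$, it follows that $\tau_c=T_c/\mu$ is positive, tends to zero, and satisfies $|m(\tau_c)\kappa-1|\leq\tau_c^{1/4}$. Hence $\tau_c=e^{-(\pi/2+o(1))/\kappa}$. As $\pi/8>1/3$, we conclude that $m(\tau_c)=1/\kappa+O(e^{-1/(3\kappa)})$, which is the claim.
\end{proof}

It remains to compare $\kappa$ with $\tan\delta$, and we record three formulas for this purpose. If $\kappa>0$, then
\begin{equation}\label{Tk}
\ln\frac\mu{T_c}=\frac\pi{2\kappa}-\gamma-\ln\frac2\pi+o(1)\,.
\end{equation}
For $g=M_k^{-1}\Gamma_k^*u$, the resolvent identity gives
\begin{equation}\label{res}
\langle u,\cB_ku\rangle=\langle u,\cR_ku\rangle+\langle g,W_kg\rangle+O\big(\|W_kg\|^2\big)\,.
\end{equation}
Finally, for any $g$ with $\Gamma_kg\neq0$, let $h(t)=t^{-1/2}\|\Gamma_{tk}g\|/\|\Gamma_kg\|$. By \eqref{defW},
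\begin{equation}\label{I}
-\frac\pi2\frac{\langle g,W_kg\rangle}{\|\Gamma_kg\|^2}=\int_0^1\frac{1-t\,h(t)^2}{1-t^2}\,2t\,dt=2-\ln4+2\int_0^1\frac{1-h(t)^2}{1-t^2}\,t^2dt\,.
\end{equation}
We denote the right side by $I[h]$.

\subsection{The first attractive partial wave}

\begin{proof}[Proof of Theorem~\ref{main}]
For $0\leq\theta\leq1$, let $\lambda_\theta=\lambda(M_k-M_0+\theta W_k)$, so that $\lambda_0=\tan\delta$ and $\lambda_1=\kappa$. All estimates below are uniform in $\theta$.

For normalized $u\in L^2(\Sp)$ with components $u_n$ of degree $n$, put $Q_u=\sum_{n\leq\ell}i^nk^{n-\ell}P_{u_n}$. By dominated convergence,
\begin{equation}\label{dom}
\big\|v\min\{1,k|x|\}^{\ell+1}\big\|=o(k^\ell)\,.
\end{equation}
On the finite-dimensional space of harmonic polynomials of degree at most $\ell$, $\|vQ\|$ is a norm, so it controls each homogeneous part of $Q$. Using \eqref{EY} for $n\leq\ell$, and \eqref{taylor}, \eqref{dom} for the rest of $u$, we obtain
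$$
\|k^{-\ell-1/2}\Gamma_k^*u-vQ_u\|=o(1)\,(1+\|vQ_u\|)
$$
uniformly in $u$. Consequently
\begin{equation}\label{form}
-k^{-2\ell-1}\langle\Gamma_k^*u,(M_k+\theta W_k)^{-1}\Gamma_k^*u\rangle=-\cA(Q_u)+o(1)\,(1+\|vQ_u\|^2)\,.
\end{equation}
We have $\cA(Q_u)\geq a_\ell\|u_\ell\|^2$. Since $\cA$ is positive definite in degree less than $\ell$, also $\cA(Q_u)\geq c\|vQ_u\|^2-C$. On the other hand, $u$ can be chosen such that $Q_u$ is $1+o(1)$ times a fixed minimizer in Definition~\ref{defa}. Hence
$$
\lambda_\theta=(|a_\ell|+o(1))\,k^{2\ell+1}\,.
$$
Together with \eqref{Tk} this proves \eqref{lead}.

Now let $u$ be a normalized eigenvector for $\lambda_\theta$, and $g=(M_k+\theta W_k)^{-1}\Gamma_k^*u$. By \eqref{form} and the two lower bounds on $\cA$, we have $\|vQ_u\|\leq C$ and $\|u_\ell\|\to1$. Thus $\|g\|\leq Ck^{\ell+1/2}$, while $\Gamma_kg=-\lambda_\theta u$. The function $\theta\mapsto\lambda_\theta$ is Lipschitz. By the variational principle, its derivative equals $\langle g,W_kg\rangle$ wherever it exists. So \eqref{I} gives, for almost every $\theta$,
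\begin{equation}\label{FH}
\frac d{d\theta}\,\frac\pi{2\lambda_\theta}=I[h]\,,\qquad h(t)=\|F(t)\|\,,\quad F(t)=-\frac{\Gamma_{tk}g}{\sqrt t\,\lambda_\theta}\,.
\end{equation}

If $\ell\leq1$, let $\mathcal U=L^2(\Sp)$. If $\ell\geq2$ and $V$ is radial, let $\mathcal U$ be the space of spherical harmonics of degree $\ell$. In the latter case we choose $u$ to be a spherical harmonic, necessarily of degree $\ell$. In both cases $F(t)\in\mathcal U$. Let $D_t$ multiply the component of degree $n$ by $t^n$. For normalized $y\in\mathcal U$ and $0<t\leq1$,
$$
\|v(E_{tk}y-E_kD_ty)\|=o(k^\ell)
$$
uniformly. For the component of degree $\ell$ this follows from \eqref{EY}, and for the higher ones from \eqref{taylor} and \eqref{dom}. A lower component occurs only for $\ell=1$; it has degree zero and is covered by \eqref{chi} and \eqref{dom}. Since
$$
\langle y,F(t)\rangle=-\sqrt k\,\lambda_\theta^{-1}\langle vE_{tk}y,g\rangle\,,\qquad F(1)=u\,,
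$$
we get $\|F(t)-D_tu\|\to0$, and therefore $h(t)\to t^\ell$.

To pass to the limit in $I[h]$, we check that $|1-t\,h(t)^2|\leq C(1-t)$. For $\ell=0$ this follows from $\|S_{tk}-S_k\|\leq k(1-t)\|V\|_1$. For $\ell\geq1$, apply \eqref{taylor} with $n=\ell-1$ to $\omega\mapsto(\omega\cdot x)y(\omega)$. This gives $|\partial_tE_{tk}y(x)|\leq C(k|x|)^\ell$, and hence $\|F'(t)\|\leq C$. By dominated convergence,
$$
I[h]\to I[t^\ell]=\sum_{n=0}^\ell\frac2{2n+1}-\ln4\,.
$$
Integrating \eqref{FH} over $\theta$ and using \eqref{Tk}, we arrive at \eqref{eq:main}.
\end{proof}

\subsection{Beyond the scattering length}

In this subsection $(1+|x|)^{2\ell}V\in L^1$, and either $\ell=0$ or $V$ is radial. Choose $Y$ normalized, with $P=P_Y$ a positive multiple of $(x_1+ix_2)^\ell$. Put
$$
w=vP\,,\qquad\phi(x)=\min\{1,k|x|\}\,,\qquad\eta=\|\phi w\|^2\geq ck^2\,,
$$
and $q(t)=\langle\chi_\ell(tk|x|)w,M_k^{-1}\chi_\ell(k|x|)w\rangle$. By \eqref{EY},
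\begin{equation}\label{q}
\langle Y,\Gamma_{tk}M_k^{-1}\Gamma_k^*Y\rangle=t^{\ell+1/2}k^{2\ell+1}q(t)\,.
\end{equation}
The expansions in the next lemma are a form of effective range theory; compare \cite{KMRW} for the radial $s$-wave case. The main point is the last assertion: if $a_\ell=0$, there is attraction in degree $\ell$ or in degree $\ell+1$.

\begin{lem}\label{er}
Uniformly in $0<t\leq1$, $q(t)=a_\ell+O(\eta)$. Moreover:
\begin{itemize}
\item[(i)] If $|x|w\notin L^2$, then $k^2=o(\eta)$. If in addition $V$ has outer sign $\sigma$, then $\sigma(a_\ell-q(1))\geq c\eta$ for small $k$.
\item[(ii)] If $|x|w\in L^2$, then $\eta=O(k^2)$. If in addition $a_\ell=0$, then $\delta(k)\geq ck^{2\ell+3}$ for small $k$.
\end{itemize}
\end{lem}

\begin{proof}
Let $g_0=M_0^{-1}w$ and $r_t=(1-\chi_\ell(tk|x|))w$, so that $|r_t|\leq2\phi^2|w|$. Then
\begin{align}\nonumber
q(t)=a_\ell&-\langle r_t,g_0\rangle-\langle g_0,r_1\rangle+\langle r_t,M_0^{-1}r_1\rangle\\ \label{qexp}
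&+\langle w-r_t,(M_k^{-1}-M_0^{-1})(w-r_1)\rangle\,.
\end{align}
Since $(1-\cos k|x-y|)/|x-y|\leq k(\phi(x)+\phi(y))$ and $V\in L^1$, we have $\|M_k-M_0\|\leq Ck\|\phi v\|\leq Ck\sqrt\eta$. (For $\ell\geq1$, use $\|\phi v\|\leq Ck$.) As $\phi$ has Lipschitz constant $k$, also $\|[M_0,\phi]\|\leq k\|V\|_1$. Hence
\begin{equation}\label{comm}
\|\phi g_0-M_0^{-1}\phi w\|\leq Ck\,,\qquad\|\phi g_0\|\leq C\sqrt\eta\,.
\end{equation}
This proves $q(t)=a_\ell+O(\eta)$.

(i) By monotone convergence, $\eta/k^2\to\infty$. Thus $\phi w/\sqrt\eta$ and $r_1/\sqrt\eta$ are bounded and tend to zero in $L^2$ on every ball, so they tend to zero weakly. Since $M_0^{-1}-J$ is compact, \eqref{comm} gives $\phi g_0=J\phi w+o(\sqrt\eta)$, and \eqref{qexp} becomes
$$
q(1)=a_\ell-\int_{\R^3}V|P|^2\big(1-\chi_\ell(k|x|)^2\big)\,dx+o(\eta)\,.
$$
A fixed ball contributes $O(k^2)$ both to this integral and to $\eta$. The claim now follows from \eqref{chi}.

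(ii) Clearly $\eta=O(k^2)$, and \eqref{comm} shows that $|x|g_0\in L^2$. Assume $a_\ell=0$, and put $\rho=vg_0$ and $\zeta=G_0\rho$. The equation $M_0g_0=w$ says that $Jg_0=v(P-\zeta)$. Hence $|x|v\zeta\in L^2$ and
$$
-\nabla^2\zeta=\rho=V(P-\zeta)\,.
$$
For $\ell=0$ the function $\rho$ is real. For radial $V$ it is $P$ times a real radial function. We have $\rho\in L^{6/5}$ and $(1+|x|)\rho\in L^1$. Also $\int\rho=0$, by $a_0=0$ if $\ell=0$ and by symmetry otherwise. So $\hat\rho(p)=O(|p|)$, and $\zeta\in H^1$. The kernel of $(p^2+\eps^2)^{-2}$ is $e^{-\eps|x-y|}/(8\pi\eps)$, and letting $\eps\to0$ gives
$$
\|\zeta\|^2=-\frac1{8\pi}\int_{\R^6}\overline{\rho(x)}\,|x-y|\,\rho(y)\,dx\,dy\,.
$$
By dominated convergence, $\|r_1\|=o(k)$, and $k^{-2}(M_k-M_0)$ converges in Hilbert--Schmidt norm to the operator with kernel $-v(x)|x-y|v(y)/(8\pi)$. From \eqref{qexp} and \eqref{chi} we obtain
\begin{equation}\label{b}
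q(1)=-(b+o(1))k^2\,,\qquad b=\frac1{2\ell+3}\int_{\R^3}|x|^2\overline P\rho+\|\zeta\|^2\,.
\end{equation}

We have $\int x_3^2\overline P\rho\leq(2\ell+3)^{-1}\int|x|^2\overline P\rho$. For radial $V$ this is an equality, since the mean of $\xi^2$ with weight $(1-\xi^2)^\ell$ is $1/(2\ell+3)$. For $\ell=0$ it holds after relabeling the coordinates. The polynomial $x_3P$ is harmonic, and we claim that
\begin{equation}\label{key}
\cA(x_3P)<b\,.
\end{equation}
We use the variational principle (cf.\ \cite[Appendix~A]{LY} for constant $Q$)
\begin{equation}\label{var}
\cA(Q)=\min_{f\in\dot H^1}\int_{\R^3}\big(|\nabla f|^2+V|Q-f|^2\big)\,.
\end{equation}
To verify it, note that the functional is strictly convex by \eqref{sub}. Its Euler--Lagrange equation $-\nabla^2f=V(Q-f)$ is solved by $f=G_0vg$ with $g=M_0^{-1}vQ$, and its value there is $\langle g,M_0g\rangle=\cA(Q)$.

We take $Q=x_3P$ and $f=x_3\zeta$. For a bounded real Lipschitz function $\vartheta$,
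$$
\|\nabla(\vartheta\zeta)\|^2=\re\int\vartheta^2\,\overline\zeta\rho+\int|\nabla\vartheta|^2|\zeta|^2\,.
$$
Using truncations of $x_3$ for $\vartheta$, we see that $f\in\dot H^1$ and $\|\nabla f\|^2\leq\int x_3^2\overline\zeta\rho+\|\zeta\|^2$. Moreover, $\int V|Q-f|^2=\int x_3^2(\overline P-\overline\zeta)\rho$. The sum is at most $b$. Finally,
$$
-\nabla^2f=V(Q-f)-2\partial_3\zeta\,.
$$
If $f$ were the minimizer, then $\partial_3\zeta=0$. This would force $\zeta=0$ and then $VP=0$, which is impossible. This proves \eqref{key}.

If $b>0$, then $\langle Y,\cR_kY\rangle=(b+o(1))k^{2\ell+3}$ by \eqref{q} and \eqref{b}. If $b\leq0$, write $x_3P=P_{Y'}$ with $Y'$ of degree $\ell+1$. By \eqref{EY}, $k^{-2\ell-3}\langle Y',\cR_kY'\rangle\to-\cA(x_3P)$, which is positive by \eqref{key}. In both cases $\tan\delta\geq ck^{2\ell+3}$.
\end{proof}

For the next two proofs we take $\ell=0$. Since $|e^{is\omega\cdot x}-1|\leq2\phi(x)$ for $s\leq k$,
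\begin{equation}\label{rank}
\big\|s^{-1/2}\Gamma_s^*-|w\rangle\langle Y|\big\|\leq C\sqrt\eta\to0\,,\qquad 0<s\leq k\,.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{main}, \eqref{old} is equivalent to $k^{-1}\tan\delta+a=o(k)$. By \eqref{rank}, $k^{-1}\cR_k\to|a|\,|Y\rangle\langle Y|$ in norm. For normalized $u\perp Y$, \eqref{taylor} gives
$$
k^{-1}|\langle u,\cR_kY\rangle|\leq C\int_{\R^3}\phi\,w\,\big|M_k^{-1}\chi_0(k|x|)w\big|\,.
$$
The last factor converges in $L^2$. So the right side is $O(k)$ if $|x|w\in L^2$. Otherwise it is $o(\sqrt\eta)$, because $\phi w/\sqrt\eta$ then tends to zero weakly. These off-diagonal elements affect the top eigenvalue only to second order, and hence
$$
k^{-1}\tan\delta+a=a-q(1)+o(\eta)+O(k^2)\,.
$$
Next,
$$
\int_{|x|>1/k}|V|\leq4\pi\eta=2k^2\int_0^{1/k}R\int_{|x|>R}|V|\,dx\,dR\,,
$$
so \eqref{tail} is equivalent to $\eta=o(k)$. Sufficiency follows from $q(1)=a+O(\eta)$. If \eqref{tail} fails and $V$ has one sign outside a ball, then Lemma~\ref{er}(i) applies. It gives $|k^{-1}\tan\delta+a|\geq c\eta$, which is not $o(k)$.
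\end{proof}

\begin{proof}[Proof of Theorem~\ref{zero}]
By Lemma~\ref{er}(ii), $\eta=O(k^2)$ and $\delta\geq ck^3$. Since $a=0$ and $\|M_k-M_0\|\leq Ck^2$, we have $\langle w,M_k^{-1}w\rangle=O(k^2)$. For normalized $u$ and $g=M_k^{-1}\Gamma_k^*u$, \eqref{rank} then gives
$$
\|g\|\leq Ck^{1/2}\,,\qquad\|\Gamma_{tk}g\|\leq Ck^2\,,\qquad\|S_{tk}g\|\leq Ck^{5/2}
$$
for $t\leq1$. By \eqref{W1}, \eqref{W2} and \eqref{res}, $\|\cB_k-\cR_k\|=o(k^3)$. Hence $\kappa/\delta\to1$, and Theorem~\ref{exact} yields the claim.
\end{proof}

\subsection{Radial potentials}

\begin{proof}[Proof of Theorem~\ref{rad}]
Let $\sigma$ be the outer sign and $R$ a corresponding radius. For normalized $Y$ of degree $\ell$, write $\cB_kY=\kappa_\ell Y$ and
$$
f_\ell=\Gamma_k^*Y\,,\qquad g_\ell=M_k^{-1}f_\ell\,,\qquad N_\ell=\|f_\ell\|^2=k\int_0^\infty|V(r)|j_\ell(kr)^2r^2dr>0\,.
$$
Then $\kappa=\sup_\ell\kappa_\ell$, $\delta=\sup_\ell\delta_\ell$ and $\tan\delta_\ell=-\langle f_\ell,g_\ell\rangle$.

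\smallskip
\emph{Step 1: partial waves with $a_\ell\neq0$.} Choose $R<R'<R''$ such that $V$ does not vanish almost everywhere on $\{R'<|x|<R''\}$. For $k\leq1/R''$, \eqref{chi} gives
\begin{equation}\label{inner}
\frac1{N_\ell}\int_{|x|<R}|f_\ell|^2\leq2\left(\frac R{R'}\right)^{2\ell}\frac{\int_{|x|<R}|V|}{\int_{R'<|x|<R''}|V|}\,.
\end{equation}
The compact operator $M_0^{-1}-J$ has small norm on sectors of large angular momentum, and $M_k^{-1}\to M_0^{-1}$. Hence there is an $L$ such that
\begin{equation}\label{large}
-\sigma\tan\delta_\ell\geq N_\ell/2\qquad\text{for all $\ell\geq L$ and small $k$.}
\end{equation}

Now fix $\ell$. If $a_\ell$ is finite, then $\tan\delta_\ell/N_\ell\to-a_\ell/\|vP_Y\|^2$ by \eqref{EY}. If $a_\ell$ is infinite, then $k^{-2\ell-1}N_\ell\to\infty$ by Fatou's lemma. In that case $f_\ell/\sqrt{N_\ell}$ tends to zero in $L^2$ on every ball, and compactness of $M_0^{-1}-J$ gives $\tan\delta_\ell/N_\ell\to-\sigma$.

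Combining this with \eqref{large}, we see that $\sgn a_\ell=\sigma$ for $\ell\geq L$, and that for small $k$
\begin{equation}\label{nondeg}
-\sgn(a_\ell)\tan\delta_\ell\geq cN_\ell\qquad\text{for all $\ell$ with $a_\ell\neq0$.}
\end{equation}
Since $|\kappa_\ell-\tan\delta_\ell|\leq C\|W_k\|N_\ell$, it follows that $\kappa_\ell/\tan\delta_\ell\to1$ uniformly in these $\ell$. If all $a_\ell$ are positive, then $\kappa=0$, and $T_c=0$ by Theorem~\ref{exact}. From now on we assume that some $a_\ell\leq0$.

\smallskip
\emph{Step 2: partial waves with $a_\ell=0$.} There are finitely many of them. For such an $\ell$, let $\beta=k^{2\ell+1}\eta\geq ck^{2\ell+3}$, with $\eta$ as in Lemma~\ref{er}. By that lemma and \eqref{q}, $\|\Gamma_{tk}g_\ell\|\leq C\beta$ for $t\leq1$. Both $\|g_\ell\|$ and $\|\Gamma_{tk}^*Y\|$ are $O(k^{\ell+1/2})$. Hence Lemma~\ref{hol} gives
\begin{equation}\label{deg}
\|W_kg_\ell\|\leq Ck^{\ell+1/2}\beta^{9/10}=o(\beta)\,,\qquad|\langle g_\ell,W_kg_\ell\rangle|\leq C\beta^{9/5}\,.
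\end{equation}
By \eqref{res}, $\kappa_\ell=\tan\delta_\ell+o(\beta)$.

In case (i) of Lemma~\ref{er} we have $\sigma\tan\delta_\ell\geq c\beta$. If $\sigma=-1$ in this case, then $\delta_\ell$ and $\kappa_\ell$ are both negative, while $\delta>0$ by \eqref{nondeg}, because $a_{\ell+1}=-\infty$. In case (i) with $\sigma=+1$, and in case (ii), we have $\delta\geq c\beta$.

Together with Step 1, this shows that $\delta>0$ for small $k$, and that
$$
\max\{\kappa_\ell,0\}=\max\{\tan\delta_\ell,0\}+o(\delta)
$$
uniformly in all $\ell$. Thus $\kappa/\delta\to1$, which gives $T_c>0$ and \eqref{law}. It also follows that $\kappa=\max_{\ell\in\Lambda}\kappa_\ell$, where $\Lambda$ is the finite set $\{\ell:\delta_\ell\geq\delta/2\}$.

\smallskip
\emph{Step 3: the prefactor.} We shall show that, uniformly in $\ell\in\Lambda$,
\begin{equation}\label{goal}
\|W_kg_\ell\|=o(\delta)\,,\qquad\langle g_\ell,W_kg_\ell\rangle=o(\delta^{3/2})\,.
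\end{equation}
Note that $\Gamma_{tk}g_\ell=-\sqrt t\,h_\ell(t)\tan\delta_\ell\,Y$. Hence \eqref{goal}, \eqref{res} and \eqref{I} give
$$
\frac\pi{2\kappa_\ell}=\frac\pi2\cot\delta_\ell+I[h_\ell]+o(1)\,,
$$
and \eqref{eq:rad} follows from \eqref{Tk}.

If $\ell\in\Lambda$ and $a_\ell=0$, then $\beta\leq C\delta$, so \eqref{goal} follows from \eqref{deg}. All other $\ell\in\Lambda$ have $a_\ell<0$. For these, $\|g_\ell\|^2\leq CN_\ell\leq C\delta$ by \eqref{nondeg}. It suffices to prove
\begin{equation}\label{off}
t\,\|\Gamma_{tk}^*Y\|^2\leq C\delta^{2/3}\qquad\text{for }0<t\leq1\,,
\end{equation}
since \eqref{W1} then yields $\|W_kg_\ell\|\leq C\delta^{3/5}\|g_\ell\|\leq C\delta^{11/10}$, and so $|\langle g_\ell,W_kg_\ell\rangle|\leq C\delta^{8/5}$.

For a fixed $\ell$ with $-\infty<a_\ell<0$, the left side of \eqref{off} is at most $Ck^{2\ell+1}\leq C\delta$. This settles the case $\sigma=+1$. For $\sigma=-1$, let $L_0$ be the least integer such that $a_n<0$ for all $n\geq L_0$. The $a_\ell$ with $\ell<L_0$ are finite, so only $\ell\geq L_0$ remains. With $U(z)=k^{-2}|V(z/k)|$,
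$$
t\,\|\Gamma_{tk}^*Y\|^2=\int_0^\infty U(z)\,(tz)^2j_\ell(tz)^2dz\,,\qquad N_n=\int_0^\infty U(z)\,z^2j_n(z)^2dz\,,
$$
and $N_n\leq C\delta$ for all $n\geq L_0$. For $z\leq1$, \eqref{chi} gives $|j_\ell(tz)|\leq2j_{L_0}(z)$. This region therefore contributes at most $C\delta$ to the first integral.

For $z\geq1$ we use
$$
\sum_{n\geq0}(2n+1)j_n(z)^2=1\,,\qquad\sum_{n\geq0}n(n+1)(2n+1)j_n(z)^2=\tfrac23z^2\,.
$$
These are Parseval's identities on $\Sp$ for $e^{iz\omega_3}$ and its gradient. The part $n\geq L_0$ of the first sum is continuous and tends to $1$ at infinity. It is positive, since consecutive Bessel functions have no common positive zero. So it is bounded below on $[1,\infty)$. By the second identity, there is an $A$ such that
$$
\sum_{L_0\leq n\leq Ar}(2n+1)j_n(z)^2\geq c\qquad\text{for }1\leq r\leq z\leq2r\,.
$$
Summing the bounds on $N_n$, we get $\int_r^{2r}U(z)z^2dz\leq Cr^2\delta$. By H\"older's inequality, the same integral is at most $C\|V\|_{3/2}\,r$. Thus $\int_r^{2r}U\leq C\min\{\delta,1/r\}$. Finally, Landau's bound \cite{La} states that $|j_\ell(z)|\leq Cz^{-5/6}$ for all $\ell$ and $z>0$, with a universal constant. Hence
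$$
\int_1^\infty U(z)\,(tz)^2j_\ell(tz)^2dz\leq C\sum_{r=1,2,4,\dots}r^{1/3}\min\{\delta,1/r\}\leq C\delta^{2/3}\,.
$$
This proves \eqref{off}, and with it the theorem.
\end{proof}

\subsection{A potential without outer sign}

\begin{proof}[Proof of Theorem~\ref{counter}]
We consider radial potentials supported in the closed unit ball, with $\|V\|_\infty<\eps_1$. By the proof of Lemma~\ref{hol}, $M_k+\theta W_k=J+vGv$, where $G$ does not depend on $V$ and is bounded from $L^{6/5}$ to $L^6$, uniformly in $k$ and $\theta\in[0,1]$. We fix $\eps_1<1$ so small that \eqref{sub} holds and $\|(M_k+\theta W_k)^{-1}-J\|\leq1/4$ for all $k$ and $\theta$. The Born series
$$
v(J+vGv)^{-1}v=V-VGV+\dots
$$
shows that $a_\ell$, $\delta(k)$ and $\kappa(k)$ depend continuously on $V\in L^\infty$. Each $\delta_\ell(k)$ is also continuous in $k$.

Call $V$ \emph{admissible} if it is supported in a ball of radius $R_0<1$ and has $a_\ell>0$ for all $\ell$. Small non-negative potentials with such support are examples. We claim that for admissible $V$ and $0<\eps<\eps_1$ there are an admissible $V'$ with $\|V'-V\|_\infty\leq\eps$ and a $k\in(0,\eps)$ such that $V'$ satisfies
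\begin{equation}\label{step}
\delta(k)=0<\kappa(k)\,.
\end{equation}

Choose $R_0<R_1<R_2<1$ and put
$$
V_s=V-(1-s)\,\eps\,1_{\{R_0<|x|<R_1\}}+s\,\eps\,1_{\{R_1<|x|<R_2\}}\,,\qquad0\leq s\leq1\,.
$$
Since $V_0$ has outer sign $-1$, it has a negative $a_\ell$ by Step 1 above. Since $V_1\geq V$, all its $a_\ell$ are positive by \eqref{var}. Let $s_*>0$ be the supremum of those $s$ for which $V_s$ has some $a_\ell\leq0$. By \eqref{inner} and $\|M_k^{-1}-J\|\leq1/4$, the bound \eqref{large} holds with $\sigma=+1$ and a single $L$, for all $s\geq s_*/2$ and $k\leq1$. So $\delta_\ell(k)<0<a_\ell$ for $\ell\geq L$ in this range. The supremum is therefore attained, and $s_*<1$.

By Theorem~\ref{rad}, $V_{s_*}$ has $\delta(k')>0$ for some $k'<\eps$. This persists for $V'=V_s$ with $s$ slightly larger than $s_*$, and such a $V'$ is admissible. For $V'$, the function $\max_{\ell<L}\delta_\ell(k)$ is negative for small $k$ and positive at $k'$. At an intermediate $k$ we thus have $\delta(k)=0$, and $\delta_\ell(k)=0$ for some $\ell$.

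For these $k$ and $\ell$, let $g=(M_k+\theta W_k)^{-1}f_\ell\neq0$ and $\Phi(\theta)=-\langle f_\ell,g\rangle$. Then $\Phi(0)=0$ and $\Phi(1)=\kappa_\ell$. At any zero of $\Phi$ we have $\Gamma_kg=0$, and hence
$$
\Phi'(\theta)=\langle g,W_kg\rangle=\frac4\pi\int_0^1\frac{\|\Gamma_{tk}g\|^2}{1-t^2}\,t\,dt>0\,.
$$
The inequality is strict because the Fourier transform of $vg$ is real-analytic and cannot vanish on a ball. It follows that $\Phi>0$ on $(0,1]$, which proves \eqref{step}.

Iterating, we obtain admissible potentials $V^{(n)}$ and numbers $k_n\to0$ satisfying \eqref{step}. The conditions $\kappa(k_n)>n\,\delta(k_n)$ and $a_0,\dots,a_n>0$ hold on a closed $L^\infty$-ball around $V^{(n)}$ within our class. We choose each $\eps$ so small that these balls can be taken nested, with radii tending to zero. The limit $V$ then satisfies all the conditions. By Theorem~\ref{exact}, for $\mu_n=k_n^2$ and large $n$ it has $T_c>0$ and $0\leq\delta(k_n)\ln(\mu_n/T_c)\leq C/n$.
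\end{proof}

\appendix
\section{Non-integrable Tails}

Let $V(x)=-\eps\min\{1,|x|^{-\alpha}\}$ with $2<\alpha<3$ and $\eps>0$ small. We show that the $s$-wave dominates, but that \eqref{eq:main} with $\ell=0$ fails.

We use the notation of the proof of Theorem~\ref{rad}, and put $C_\ell=\int_0^\infty j_\ell(z)^2z^{2-\alpha}dz$. Then $N_\ell\leq\eps k^{\alpha-2}C_\ell$, with asymptotic equality for $\ell=0$. By the Weber--Schafheitlin integral,
$$
\frac{C_{\ell+1}}{C_\ell}=\frac{2\ell+3-\alpha}{2\ell+1+\alpha}\,,
$$
so $C_\ell<C_0/3$ for $\ell\geq1$. For small $\eps$, all ratios $\tan\delta_\ell/N_\ell$ lie in $[0.9,1.1]$. Hence only $\ell=0$ enters the minimum in \eqref{eq:rad} for small $k$.

Since $f_0/\|f_0\|$ tends to zero weakly, $g_0=-f_0+o(\|f_0\|)$. Therefore
$$
h_0(t)\to\frac1{C_0}\int_0^\infty j_0(tz)j_0(z)z^{2-\alpha}dz=\frac{(1+t)^{\alpha-1}-(1-t)^{\alpha-1}}{2^{\alpha-1}\,t}=:h(t)\,.
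$$
By the Cauchy--Schwarz inequality,
$$
|1-t\,h_0(t)|^2\leq C\int_0^\infty(\sin z-\sin tz)^2z^{-\alpha}dz\leq C(1-t)^{\alpha-1}\,.
$$
We may thus pass to the limit in \eqref{eq:rad}, and obtain
$$
\lim_{\mu\to0}\left(\ln\frac\mu{T_c}-\frac\pi2\cot\delta\right)=2-\gamma-\ln\frac8\pi+2\int_0^1\frac{1-h(t)^2}{1-t^2}\,t^2dt\,.
$$
The function $t\,h(t)$ is strictly concave, and equals $0$ at $t=0$ and $1$ at $t=1$. So $h>1$ on $(0,1)$, and the last integral is strictly negative.

\end{document}
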